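\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exple}[theo]{Example}
\newtheorem{setup}[theo]{Set-up}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Cylindrical Fano manifolds]{Cylindrical Fano manifolds that are not uniformly cylindrical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheltsov, Park, Prokhorov and Zaidenberg asked whether a smooth projective variety that contains a cylinder is covered by cylinders. We show that the answer is negative for Fano manifolds of Picard rank $2$, in every dimension $n\ge 4$. In our examples we determine the union of all cylinders exactly.

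We also show that being covered by cylinders is not preserved by a blow-up with smooth centre, even between Fano manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Every point of a smooth projective rational surface has a Zariski neighbourhood isomorphic to $\A^2$. In higher dimension, a natural substitute for such a neighbourhood is a \emph{cylinder}, that is, a Zariski open subset isomorphic to $Z\times\A^1$ for some affine variety $Z$. A variety $X$ is called
\begin{enumerate}[$(i)$]
\item \emph{cylindrical} if it contains a cylinder;
\item \emph{uniformly cylindrical} if each of its points lies in a cylinder.
\end{enumerate}
Given an ample divisor $A$, a cylinder is \emph{$A$-polar} if its complement is the support of an effective $\Q$-divisor $\Q$-linearly equivalent to $A$. Polar cylinders correspond to additive group actions on affine cones \cite{KPZ13}, and this is the main reason why cylinders are studied on Fano varieties.

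By analogy with Gromov's question on uniformly rational varieties \cite{Gro89}, Cheltsov, Park, Prokhorov and Zaidenberg asked whether every cylindrical smooth projective variety is uniformly cylindrical \cite[Question~1.8]{CPPZ}. If irrational ruled surfaces are allowed, there is an elementary counterexample (Example~\ref{ex:surface}). It exists because a general point of such a surface lies on only one rational curve. The substantial case is that of Fano varieties, the subject of \cite{CPPZ}, where any two points are joined by a rational curve.

We answer the question negatively for Fano manifolds. Varieties are defined over $\C$ unless another field is specified. We call a polynomial \emph{very general} if its coefficients are algebraically independent over $\Q$.

\begin{theo}[see Table~\ref{tab:examples}]\label{thm:main}
Let $n\ge 4$ and $N=n-1$. Let $Y$ be the double cover of $\p^N$ given by $y^2=f(x_0,\dots,x_N)$, where $f$ is a very general form of degree $2N-2$. Consider the subvarieties
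$$S=\{x_0=0\}\quad\text{and}\quad \Lambda=\{x_0=x_1=x_2=0\}$$
of $Y$, and the following varieties of dimension $n$:
\begin{itemize}
\item $X_1\subset Y\times\p^2$ is the divisor $x_0t_0+x_1t_1+x_2t_2=0$;
\item $X_2$ is the blow-up of $Y\times\p^1$ along $S\times\{0\}$;
\item $X_3$ is the blow-up of $X_2$ along $\Gamma$, where $\Gamma\simeq S$ is the intersection of the exceptional divisor with the strict transform of $S\times \p^1$.
\end{itemize}
Then the following hold.
\begin{enumerate}[$(i)$]
\item $X_1$ and $X_2$ are smooth Fano varieties, of Picard rank $2$ and $3$ respectively, and $X_3$ is smooth, projective and rationally connected.
\item A point of $X_i$ lies in a cylinder if and only if the projection $X_i\to Y$ is smooth at this point.
\end{enumerate}
In particular, each $X_i$ is cylindrical but not uniformly cylindrical. Moreover, $X_1$ contains an $A$-polar cylinder for every ample divisor $A$.
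\end{theo}

\begin{table}[h]
$$\begin{array}{|c||c|c|c|c|}
\hline
 & \text{Picard rank} & \text{Fano} & \text{points in no cylinder} & \text{codimension}\\
\hline
X_1 & 2 & \text{yes} & \Lambda\times\p^2 & 2\\
X_2 & 3 & \text{yes} & \Gamma & 2\\
X_3 & 4 & \text{no} & \text{the divisor over }\Gamma & 1\\
\hline
\end{array}$$
\caption{The three varieties of Theorem~\ref{thm:main}.}
\label{tab:examples}
\end{table}

The variety $X_2$ shows a difference between the two uniform properties. Uniform rationality is preserved by blow-ups with smooth centres \cite{Gro89,BB14}. In contrast, $Y\times\p^1$ is a uniformly cylindrical Fano manifold, and its blow-up $X_2$ is a Fano manifold that is not uniformly cylindrical.

The closest earlier results that we know concern affine varieties. As observed in \cite[Remark~1.10]{CPPZ}, it follows from \cite{DMP10} that the Koras--Russell cubic is cylindrical and has a point lying in no cylinder. Shakhmatov \cite{Sha26} studies the cylinders attached to one given additive group action on an affine variety. For recent results on the existence of cylinders in Fano threefolds, see \cite{Vir26,AFYM26}.

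The difficulty in Theorem~\ref{thm:main} is that we must control all cylinders, whereas the degree of their fibres is not bounded in advance. We look at the point at infinity of a general fibre. If these points sweep out a divisor, then the fibres have anticanonical degree $2$ and are easy to identify. If they do not, then the generic point of $Y$ can be moved into a proper closed subset along a rational curve defined over $\C(Y)(t)$. For $n\ge5$ we rule this out with Koll\'ar's method of reduction to positive characteristic \cite{Kol95}. For $n=4$ we use instead a theorem of Voisin \cite{Voi15}.

The method needs the examples to be irrational. We do not settle the question for rational varieties, and hence not for Fano threefolds. Nor do we settle it in Picard rank $1$.

Section~\ref{sec:pre} collects general facts on cylinders and the results that we quote. Section~\ref{sec:curves} deals with rational curves through the generic point of $Y$. In Section~\ref{sec:cyl} we describe the cylinders in varieties fibred over $Y$, and we prove Theorem~\ref{thm:main} in \S\ref{sec:proof}.

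\section{Preliminaries}\label{sec:pre}

\subsection{The centre at infinity of a cylinder}

Let $X$ be a smooth projective variety and let $U\simeq Z\times\A^1$ be a cylinder in $X$. The inclusion of $U$ defines a birational map
$$\iota\colon Z\times\p^1\dashrightarrow X.$$
The divisor $Z\times\{\infty\}$ gives a divisorial valuation $v$ of $\C(X)$, with residue field $\C(Z)$. We call the centre of $v$ on $X$ the \emph{centre at infinity} of $U$. It is the closure of the image of the generic point of $Z\times\{\infty\}$ under $\iota$.

\begin{lemm}\label{lem:centre}
Let $C\subset X$ be the centre at infinity of $U$.
\begin{enumerate}[$(i)$]
\item If $C$ is a divisor, there is a dense open subset $Z^\circ\subset Z$ such that $\iota$ restricts to an open immersion $Z^\circ\times\p^1\to X$.
\item If $C$ has codimension at least $2$, then $Z$ is birational to $Z'\times\p^1$ for some variety $Z'$.
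\end{enumerate}
\end{lemm}

\begin{proof}
In case $(i)$, the local ring of $X$ along $C$ is the valuation ring of $v$. So $\iota$ is a local isomorphism at every point of the generic fibre of $Z\times\p^1\to Z$. This projection is proper, hence $\iota$ is a local isomorphism at every point of $Z^\circ\times\p^1$ for some dense open subset $Z^\circ\subset Z$. Being birational, it is an open immersion there.

Assertion $(ii)$ is Abhyankar's lemma: a divisorial valuation whose centre on a smooth variety has codimension at least $2$ has a ruled residue field. See \cite{Abh56} or \cite[VI.1.2]{Kol96}. The lemma is applied to cylinders in the same way in \cite[Proposition~1.5]{CPPZ}.
\end{proof}

\subsection{Cylinders compatible with a fibration}

\begin{lemm}\label{lem:vertical}
Let $p\colon X\to Y$ be a dominant morphism of smooth varieties with generic fibre $\p^1_{\C(Y)}$. Assume that no divisor of $X$ is mapped into a subset of codimension at least $2$. Let $U\simeq Z\times \A^1$ be a cylinder in $X$ such that $p$ contracts $\{z\}\times\A^1$ for general $z\in Z$. Then $p$ is smooth at every point of $U$.
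\end{lemm}

\begin{proof}
Define $g\colon Z\to Y$ by $g(z)=p(z,0)$. The equality $p(z,u)=g(z)$ holds on a dense subset of $U$, hence on all of $U$. Since $\dim Z=\dim Y$, the extension $\C(Y)\subset\C(Z)$ is finite. The field $\C(Y)$ is algebraically closed in $\C(X)=\C(Y)(t)$, so $g$ is birational.

Suppose that $g$ is not an open immersion. As $Y$ is smooth, van der Waerden's purity theorem \cite[21.12.12]{EGA} gives a prime divisor $Z_1\subset Z$ whose image has codimension at least $2$. Then $p$ maps the divisor $Z_1\times\A^1$ into a subset of codimension at least $2$, against our assumption. So $g$ is an open immersion, and $p|_U$ is smooth.
\end{proof}

\begin{exple}\label{ex:surface}
Let $Y$ be a smooth projective curve of positive genus, and let $X$ be the blow-up of one point of $Y\times\p^1$. Then $X$ is cylindrical. Every morphism $\A^1\to Y$ is constant, so Lemma~\ref{lem:vertical} applies to all cylinders of $X$. Hence the node of the reducible fibre lies in no cylinder.

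We want to reach the same conclusion when $Y$ is a Fano variety. There are then many non-constant morphisms $\A^1\to Y$, and we must show that they do not come from cylinders.
\end{exple}

\subsection{Reduction of rational curves}

Let $K$ be a field with a surjective valuation $\val\colon K^*\to\Q$, with valuation ring $\mathcal O$ and residue field $\kappa$. Each point of $\p^M(K)$ has a \emph{reduction} in $\p^M(\kappa)$: scale its coordinates so that their smallest valuation is $0$, and reduce them.

The next lemma is a form of the known fact that $R$-equivalence specialises, due to Madore and Koll\'ar (see \cite{Kol04}). Since our valuation is not discrete, we include a proof.

\begin{lemm}\label{lem:newton}
Let $W\subset\p^M_K$ be defined by forms with coefficients in $\mathcal O$, and let $\overline W\subset\p^M_\kappa$ be defined by their reductions. Let $\varphi\colon\p^1_K\to W$ be a $K$-morphism such that $\varphi(0)$ and $\varphi(\infty)$ have different reductions. Then there is a non-constant $\kappa$-morphism $\psi\colon\p^1_\kappa\to\overline W$ such that $\psi(0)$ is the reduction of $\varphi(0)$.
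\end{lemm}

\begin{proof}
Write $\varphi(s)=[a_0+a_1s+\dots+a_ds^d]$, with $a_i\in K^{M+1}$ and $a_0,a_d\ne0$. Thus $\varphi(0)=[a_0]$ and $\varphi(\infty)=[a_d]$. For $a_i\neq0$, let $\val(a_i)$ be the smallest valuation of a coordinate of $a_i$, and let $P_i\in\p^M(\kappa)$ be the reduction of $[a_i]$.

Consider the lower convex hull of the points $(i,\val(a_i))$. Let
$$0=i_0<i_1<\dots<i_r=d$$
be the abscissae of its vertices, and fix $j\in\{1,\dots,r\}$. As the value group is $\Q$, there are $\lambda,\mu\in K^*$ such that the vectors $b_i=\mu\lambda^ia_i$ all lie in $\mathcal O^{M+1}$, with $\val(b_i)=0$ exactly when $(i,\val(a_i))$ lies on the $j$-th edge.

The polynomial vector $\sum b_is^i$ satisfies the equations of $W$. Its reduction therefore satisfies the equations of $\overline W$, and defines a morphism $\psi_j\colon\p^1_\kappa\to\overline W$. The lowest and highest terms of this reduction have degrees $i_{j-1}$ and $i_j$, so
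$$\psi_j(0)=P_{i_{j-1}},\qquad \psi_j(\infty)=P_{i_j}.$$
By assumption $P_0\neq P_d$. Take $\psi=\psi_j$ for the smallest $j$ with $P_{i_j}\ne P_0$.
\end{proof}

\subsection{Results of Koll\'ar and Voisin}

A variety $W$ of dimension $N$ over an algebraically closed field is \emph{separably uniruled} if there is a dominant, generically \'etale rational map $T\times\p^1\dashrightarrow W$ with $\dim T=N-1$.

\begin{prop}[{\cite{Kol95}, \cite[Theorem~V.5.11]{Kol96}}]\label{pro:kollar}
Let $k$ be an algebraically closed field of characteristic $2$. Let $N\ge3$ and $2m\ge N+2$. For a general form $f\in k[x_0,\dots,x_N]$ of degree $2m$, the double cover of $\p^N_k$ given by $y^2=f$ is not separably uniruled.
\end{prop}

\begin{prop}[{\cite{Voi15}}]\label{pro:voisin}
For a complex quartic form $f(x_0,\dots,x_3)$ outside a countable union of proper closed subsets, the double solid $y^2=f$ is not stably rational.
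\end{prop}

\begin{rem}\label{rem:generic}
Proposition~\ref{pro:voisin} applies to every form that is very general in our sense. Indeed, some such form avoids the given countable union, any two such forms are conjugate under an automorphism of $\C$, and stable rationality is invariant under conjugation. In the same way, if $k$ has infinite transcendence degree over $\F_2$, then Proposition~\ref{pro:kollar} applies to every form whose coefficients are algebraically independent over $\F_2$.
\end{rem}

\section{Rational curves on a double space}\label{sec:curves}

\begin{setup}\label{setup:Y}
From now on $N\ge3$, and $Y$ is the double cover $y^2=f$ of $\p^N$, where $f$ is a very general form of degree $2m$ with $m=N-1$. We write $H$ for the pull-back of a hyperplane. The variety $Y$ is smooth, and
$$\Pic(Y)=\Z H,\qquad -K_Y=2H.$$
We put $K=\C(Y)(t)$, and denote by $\eta\in Y(K)$ the point given by the inclusion $\C(Y)\subset K$.
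\end{setup}

\begin{prop}\label{pro:generic}
Assume that $N\ge4$. Let $\varphi\colon\p^1_K\to Y_K$ be a $K$-morphism with $\varphi(0)=\eta$. Then $\varphi(\infty)$ lies in no proper closed subset of $Y$ defined over $\C$.
\end{prop}

\begin{proof}
We first construct a valuation. Choose a transcendence basis of $\C$ over $\Q$ that contains the coefficients of $f$. Take the Gauss extension of the $2$-adic valuation with respect to this basis, and extend it to $\C$. The value group is $\Q$. The residue field $k$ is algebraically closed of characteristic $2$, and has infinite transcendence degree over $\F_2$. The coefficients of the reduction $\bar f$ of $f$ are algebraically independent over $\F_2$.

Let $\overline Y$ be the variety $y^2=\bar f$ over $k$. Since $N\ge4$, we have $2m\ge N+2$. By Proposition~\ref{pro:kollar} and Remark~\ref{rem:generic}, $\overline Y$ is not separably uniruled.

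Put $\xi_i=x_i/x_0$. The field $K$ is the quadratic extension of $\C(\xi_1,\dots,\xi_N,t)$ obtained by adjoining a square root of $f(1,\xi)$. Give $\C(\xi,t)$ the Gauss valuation and extend it to $K$. As $\bar f(1,\xi)$ is not a square in $k(\xi,t)$, the residue extension has degree $2$. So $K$ has value group $\Q$ and residue field
$$\kappa=k(\overline Y)(t).$$

Embed $Y$ in a projective space by $y$ and the monomials of degree $m$ in the $x_i$. The image is defined by the equations of the cone over the Veronese variety, together with a quadric expressing $y^2=f$. The reductions of these equations define $\overline Y$. The reduction of $\eta$ is the point $\bar\eta\in\overline Y(\kappa)$ given by the inclusion $k(\overline Y)\subset\kappa$.

Suppose now that $\varphi(\infty)$ lies in a proper closed subset of $Y$ defined over $\C$. Since $Y\to\p^N$ is finite, some non-zero form $g\in\C[x_0,\dots,x_N]$ vanishes at $\varphi(\infty)$. Scale $g$ so that its reduction $\bar g$ is defined and non-zero. Then $\bar g$ vanishes at the reduction of $\varphi(\infty)$, and does not vanish at $\bar\eta$. Lemma~\ref{lem:newton} therefore gives a non-constant $\kappa$-morphism
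$$\psi\colon\p^1_\kappa\to\overline Y_\kappa\quad\text{with}\quad\psi(0)=\bar\eta.$$

Let $s$ be the coordinate on $\p^1$. If $\partial\psi/\partial s=0$, then the affine coordinates of $\psi$ lie in $\kappa(s^2)$. In that case $\psi(s)=\psi_1(s^2)$, where $\psi_1$ is a non-constant $\kappa$-morphism of smaller degree with $\psi_1(0)=\bar\eta$. Repeating this step, we may assume that $\partial\psi/\partial s\neq0$.

Put $T=\overline Y\times\A^1$, so that $\kappa=k(T)$, and view $\psi$ as a rational map
$$\Psi\colon T\times\p^1\dashrightarrow\overline Y.$$
It is defined at the generic point of $T\times\{0\}$, and its restriction to $T\times\{0\}$ is the projection onto $\overline Y$. Hence the differential of $\Psi$ is surjective at a general point of $T\times\{0\}$, and so also at a general point $(\tau,s_0)$ of $T\times\p^1$. At $(\tau,s_0)$ the image of $\partial/\partial s$ is non-zero. We can complete it to a basis of the tangent space of $\overline Y$ by the images of $N-1$ tangent vectors to $T$ at $\tau$.

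Choose a subvariety $T'\subset T$ of dimension $N-1$, smooth at $\tau$ and tangent to these vectors. The restriction of $\Psi$ to $T'\times\p^1$ is \'etale at $(\tau,s_0)$. So $\overline Y$ is separably uniruled, which is a contradiction.
\end{proof}

\begin{rem}
The field of definition of $\varphi$ is essential. Since $Y$ is rationally connected, over an algebraic closure of $K$ the point $\eta$ is joined by a rational curve to every point of $Y$.
\end{rem}

\section{Cylinders in fibrations over a double space}\label{sec:cyl}

We keep the notation of Set-up~\ref{setup:Y}.

\subsection{The centre at infinity is a divisor}

\begin{prop}\label{pro:divisor}
Let $X$ be a smooth projective variety, and let $p\colon X\to Y$ be a morphism with generic fibre $\p^1_{\C(Y)}$. Then the centre at infinity of every cylinder in $X$ is a divisor.
\end{prop}

\begin{proof}
Suppose that a cylinder $U\simeq Z\times\A^1$ has a centre at infinity $C$ of codimension at least $2$.

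Assume first that $N=3$. By Lemma~\ref{lem:centre}$(ii)$, the fourfold $X$ is birational to $Z'\times\p^2$ for some surface $Z'$. It is also birational to $Y\times\p^1$, so it is rationally connected. Thus $Z'$ is rationally connected, hence rational. It follows that $Y\times\p^1$ is rational, which contradicts Proposition~\ref{pro:voisin}.

Assume now that $N\ge4$, and let $u$ be the coordinate on $\A^1$. We have
$$K=\C(Y)(t)=\C(X)=\C(Z)(u).$$
Let $z\in Z(K)$ be the point given by the inclusion $\C(Z)\subset K$. Then $(z,u)$ is the tautological $K$-point of $X$. The formula
$$\varphi(s)=p(z,u+s)$$
defines a $K$-morphism $\A^1_K\to Y_K$ with $\varphi(0)=\eta$, and this extends to $\p^1_K$. By the definition of $C$, the point $\varphi(\infty)$ lies in $p(C)$. This is a proper closed subset of $Y$, because
$$\dim C\le\dim X-2=N-1.$$
This contradicts Proposition~\ref{pro:generic}.
\end{proof}

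\subsection{The fibres of a cylinder}

\begin{setup}\label{setup:X}
Let $X$ be a smooth projective variety with two surjective morphisms $p\colon X\to Y$ and $q\colon X\to\p^e$, where $e\in\{1,2\}$. We write $H$ for $p^*H$, and $h$ for the pull-back of a hyperplane by $q$. We assume the following.
\begin{enumerate}[(a)]
\item The generic fibre of $p$ is $\p^1_{\C(Y)}$, and $p$ maps no divisor into a subset of codimension at least $2$.
\item On a general fibre $F$ of $q$, the class $H|_F$ is ample, and the restriction of every divisor of $X$ is numerically a multiple of $H|_F$.
\item We have $-K_X\sim H+2h+B$ for some effective divisor $B$, possibly zero.
\end{enumerate}
\end{setup}

\begin{prop}\label{pro:smooth}
In the situation of Set-up~{\rm\ref{setup:X}}, the morphism $p$ is smooth at every point that lies in a cylinder.
\end{prop}

\begin{proof}
Let $U\simeq Z\times\A^1$ be a cylinder. By Proposition~\ref{pro:divisor} and Lemma~\ref{lem:centre}$(i)$, the variety $X$ contains $Z^\circ\times\p^1$ as an open subset, for some dense open subset $Z^\circ\subset Z$. Let $R=\{z\}\times\p^1$, with $z\in Z^\circ$ general. Then $-K_X\cdot R=2$, and $R$ is not contained in the support of $B$. So (c) gives
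\begin{equation}\label{eq:degree}
H\cdot R+2\,h\cdot R\le2.
\end{equation}

We claim that $h\cdot R\ge1$. If not, then on $Z^\circ\times\p^1$ the morphism $q$ factors through a dominant morphism $Z^\circ\to\p^e$. Since $\dim Z^\circ=N>e$, some prime divisor $Z_1\subset Z^\circ$ dominates $\p^e$. Let $D\subset X$ be the closure of $Z_1\times\p^1$. For general $z$, the curve $R$ is disjoint from $D$ and lies in a general fibre $F$ of $q$. On the other hand $D$ dominates $\p^e$, so $D|_F$ is effective and non-zero. By (b) it is numerically a positive multiple of the ample class $H|_F$. Hence $D\cdot R>0$, a contradiction. This proves the claim.

Since $H$ is nef, \eqref{eq:degree} now gives $H\cdot R=0$. So $p$ contracts $R$, and Lemma~\ref{lem:vertical} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The restrictions of $f$ to the coordinate subspaces are very general. Hence $S$ and $\Lambda$ are smooth, non-empty, and cut out transversally by their equations. For $N=3$, the set $\Lambda$ consists of two points. We denote by $p\colon X_i\to Y$ the projection.

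For each $X_i$ we check the conditions of Set-up~\ref{setup:X}, and we cover the smooth locus of $p$ by cylinders. Assertion $(ii)$ then follows from Proposition~\ref{pro:smooth}.

\medskip
\noindent\emph{The variety $X_1$.}
Over $Y\smallsetminus\Lambda$, the morphism $p$ is a Zariski locally trivial $\p^1$-bundle. Moreover $p^{-1}(\Lambda)=\Lambda\times\p^2$, which has codimension $2$ in $X_1$. At a point of $\Lambda\times\p^2$, the differential of the equation of $X_1$ is $\sum t_i\,dx_i\neq0$. So $X_1$ is smooth, condition (a) holds, and $p$ fails to be smooth exactly along $\Lambda\times\p^2$.

Let $q\colon X_1\to\p^2$ be the second projection. The variety $X_1$ is a smooth ample divisor of class $H+h$ in $Y\times\p^2$. By the Lefschetz theorem and adjunction,
$$\Pic(X_1)=\Z H\oplus\Z h,\qquad -K_{X_1}=H+2h.$$
Thus $X_1$ is Fano of Picard rank $2$, and (c) holds with $B=0$. The fibres of $q$ embed into $Y$ and $h$ is trivial on them, which gives (b).

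For distinct $i,j\in\{0,1,2\}$, consider
$$U_{ij}=\{x_i\neq0,\ t_j\neq0\}\subset X_1.$$
On this open set the equation can be solved for $t_i/t_j$. So $U_{ij}$ is the product of the affine variety $\{x_i\neq0\}\subset Y$ with $\A^1$. These six cylinders cover $X_1\smallsetminus(\Lambda\times\p^2)$.

Finally, let $A=aH+bh$ be ample. Intersecting $A$ with curves in the fibres of $q$ and of $p$ gives $a,b>0$. The divisor $a\{x_i=0\}+b\{t_j=0\}$ then has class $A$, and its support is the complement of $U_{ij}$. So $U_{ij}$ is $A$-polar.

\medskip
\noindent\emph{The variety $X_2$.}
This variety is smooth of Picard rank $3$. Let $q\colon X_2\to\p^1$ be the projection, $E$ the exceptional divisor, and $E'\sim H-E$ the strict transform of $S\times\p^1$. We have
$$-K_{X_2}=2H+2h-E\sim H+2h+E',$$
which gives (c). All fibres of $p$ are curves, and a general fibre of $q$ is isomorphic to $Y$. This gives (a) and (b).

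The ideal of $S\times\{0\}$, twisted by $H+h$, is globally generated. Its sections embed $X_2$ into $Y\times\p^1\times\p^M$ for some $M$, and the hyperplane class of $\p^M$ restricts to $H+h-E$. So
$$-K_{X_2}=(H+h)+(H+h-E)$$
is the restriction of an ample class, and $X_2$ is Fano.

Let $V\subset Y$ be an affine open subset on which $S$ has an equation $\sigma$, and let $t$ be the coordinate on $\p^1$. Then $p^{-1}(V)$ is covered by three charts:
\begin{itemize}
\item the chart $V\times\A^1$ with coordinate $1/t$;
\item the chart $V\times\A^1$ with coordinate $t/\sigma$;
\item the hypersurface $\sigma=tw$ in $V\times\A^2$, where $\A^2$ has coordinates $t,w$.
\end{itemize}
The first two charts are cylinders, and $p$ is smooth on them. The points that they miss are the points $t=w=0$ of the third chart. These form the part of $\Gamma=E\cap E'$ lying over $V$, and $\Gamma$ maps isomorphically onto $S$. The differential of $p^*\sigma=tw$ vanishes along $\Gamma$, whereas $d\sigma$ does not vanish along $S$. So the smooth locus of $p$ is $X_2\smallsetminus\Gamma$, and it is covered by cylinders.

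\medskip
\noindent\emph{The variety $X_3$.}
This variety is smooth and projective. It is rationally connected because it is birational to $X_2$. Let $G$ be the exceptional divisor over $\Gamma$, and let $E''$ be the strict transform of $E'$. Since $E'$ is smooth and contains $\Gamma$, we have
$$-K_{X_3}\sim H+2h+E''.$$
Again all fibres of $p$ are curves, and a general fibre of $q$ is isomorphic to $Y$. So (a), (b) and (c) hold.

The function $p^*\sigma$ vanishes to order $2$ along $G$, so $p$ is smooth at no point of $G$. The complement $X_3\smallsetminus G\simeq X_2\smallsetminus\Gamma$ is covered by cylinders, and $p$ is smooth on it. For the entry in Table~\ref{tab:examples}, note that the fibres of $E''\to S$ have anticanonical degree $0$, so $X_3$ is not Fano. This completes the proof.\hfill$\square$

\begin{exple}
For $n=4$, the Fano fourfold $X_1$ is given in $\p(1,1,1,1,2)\times\p^2$ by
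$$y^2=f(x_0,x_1,x_2,x_3),\qquad x_0t_0+x_1t_1+x_2t_2=0,$$
where $f$ is a very general quartic form. Its two extremal contractions are $p$ and $q$, and the general fibre of $q$ is a del Pezzo surface of degree $2$. The points that lie in no cylinder form the two disjoint planes defined by $x_0=x_1=x_2=0$.
\end{exple}

\end{document}
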